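\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\prob}[1]{\textsc{#1}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\Ot}{\widetilde{\mathcal{O}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\mw}{\mathsf{mw}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\defi}{def}
\DeclareMathOperator{\odd}{odd}
\DeclareMathOperator{\cp}{cap}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\vc}{vec}
\DeclareMathOperator{\done}{done}
\DeclareMathOperator{\wait}{wait}

\makeatletter
\renewcommand\subparagraph{\@startsection{subparagraph}{5}{0pt}%
  {3.25ex \@plus1ex \@minus .2ex}{-1em}{\normalfont\normalsize\bfseries}}
\makeatother

\title{Near-linear parameterized algorithms for maximum matching:\\
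From modular-width to clique-width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kratsch and Nelles (2018) solved \prob{Maximum Matching} in time $\Oh(\mw^2\log\mw\cdot n+m)$ on graphs with $n$ vertices, $m$ edges, and modular-width $\mw$. We show that modular-width can be replaced by the far more general clique-width, while the dependence on the parameter stays polynomial. Given a clique-width expression with $k$ labels, we compute a maximum matching deterministically in time $k^9n\log^{\Oh(1)}n$, or in time $\Oh(k^9\log^{\Oh(1)}\mw\cdot n+m)$. A second algorithm takes linear time for every fixed $k$. The previous algorithm for clique-width, due to Ducoffe, is neither polynomial in $k$ nor linear. Our results rest on new algorithms for \prob{Maximum $b$-Matching} with arbitrarily large degree bounds on graphs of small treewidth.

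For modular-width alone, we give a reduction that turns the recently announced almost-linear time algorithm for general graphs into one with expected time $\Oh(\mw^{1+\varepsilon}n+m)$, for every $\varepsilon>0$.
\end{abstract}

\section{Introduction}

How close to linear time can one get for the basic problems of combinatorial optimization? For \prob{Maximum Matching} in general graphs, the $\Oh(m\sqrt n)$ time algorithm of Micali and Vazirani~\cite{MV80} was the benchmark for more than four decades. In 2026, Li, Li, and Zhang~\cite{LLZ26} obtained time $n^{2+o(1)}$, and a preprint by OpenAI~\cite{OpenAI26} announced time $(n+m)^{1+o(1)}$. Both algorithms are randomized, and neither bound limits the overhead to a polylogarithmic factor. It remains natural to ask which input structure allows deterministic algorithms that take linear time, or linear time up to logarithmic factors.

This question belongs to the ``FPT in P'' program of Giannopoulou et al.~\cite{GMN17}, which seeks running times that are (nearly) linear in the input size and polynomial in a parameter. Coudert, Ducoffe, and Popa~\cite{CDP18} began to study \prob{Maximum Matching} on graphs of small clique-width. They handled the special case of modular-width $\mw$ in time $\Oh(\mw^4n+m)$, and Kratsch and Nelles~\cite{KN18} lowered this to $\Oh(\mw^2\log\mw\cdot n+m)$ by solving one $b$-matching problem per quotient graph. Modular-width is quite restrictive, though: a path has clique-width at most three and modular-width $n$. Ducoffe and Popa~\cite{DP18} reached the intermediate parameter split-width. For clique-width $k$ itself, Ducoffe~\cite{Duc22} obtained almost linear time for each fixed $k$. His algorithm uses Courcelle's theorem and is not polynomial in $k$; he achieved a polynomial dependence, with randomization, only for bipartite graphs. To our knowledge, neither time $k^{\Oh(1)}(n+m)\log^{\Oh(1)}n$ nor linear time for fixed $k$ was known for general graphs of clique-width $k$.

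\subparagraph{Our work.}
\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l}
\multicolumn{1}{c|}{\bfseries Parameter} & \multicolumn{1}{c|}{\bfseries Previous result} & \multicolumn{1}{c}{\bfseries Our result}\\ \hline
clique-width $k$ & $f(k)(n+m)^{1+o(1)}$ \cite{Duc22} & $\Ot(k^9n)$ or $\Oh(f(k)n)$\\ \hline
clique-width $k$ and $\mw$ & $\Oh(\mw^2\log\mw\cdot n+m)$ \cite{KN18} & $\Oh(k^9\log^{\Oh(1)}\mw\cdot n+m)$\\ \hline
modular-width $\mw$ & $\Oh(\mw^2\log\mw\cdot n+m)$ \cite{KN18} & $\Oh(\mw^{1+\varepsilon}n+m)^*$ or\\
 & $(n+m)^{1+o(1)}$, randomized \cite{OpenAI26} & $\Oh(\mw^{\varepsilon}m+n)^*$\\ \hline
treewidth $k$, $b$-matching & $\Oh(k^2n\log n)$ for $b\equiv1$ \cite{IOO18} & $\Ot(k^9n)$ or $\Oh(f(k)n)$
\end{tabular}
\caption{Running times for \prob{Maximum Matching} and, in the last row, \prob{Maximum $b$-Matching}. A decomposition of width $k$ is part of the input. The starred bounds hold in expectation and use~\cite{OpenAI26} as a subroutine. All our other bounds are deterministic and independent of~\cite{OpenAI26}.}
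\label{table:overview}
\end{table}
We obtain both of these bounds; Table~\ref{table:overview} lists our results. The main one is a deterministic algorithm that computes a maximum matching, or a maximum $b$-matching, from a $k$-expression in time $\Ot(k^9n)$ (Theorem~\ref{thm:cw}). This time does not depend on $m$, because the edges are never listed. Combined with the modular decomposition it gives time $\Oh(k^9\log^{\Oh(1)}\mw\cdot n+m)$ (Theorem~\ref{thm:cwmw}). Thus, the polynomial in $\mw$ of Kratsch and Nelles becomes a polylogarithm, and only the smaller parameter enters polynomially. Our second algorithm extends their linear running time from bounded modular-width to bounded clique-width.

Both algorithms go through \prob{Maximum $b$-Matching} on graphs of treewidth $\Oh(k)$, where the degree bounds are large. The difficulty is parity. Ignoring it at one separator of size $k$ causes an error of $\Oh(k)$ edges, but these errors add up over the decomposition. We make them relative instead of additive. If a part of the graph can repeat some change of the degrees on its separator about $k\log n$ times, then an error of $\Oh(k)$ in that direction is only a $1/\log n$ fraction, which we can afford on each of $\Oh(\log n)$ levels. If it cannot, then a few augmentations reveal this, and we impose it as a capacity. The result is a packing problem without parity constraints that recovers an $\Omega(1/(k^3\log^2n))$ fraction of the missing edges. We solve it by multiplicative weights, round the solution, and repeat.

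Finally, we lower the exponent of $\mw$ from $2$ to $1+\varepsilon$ without any assumption on clique-width (Theorem~\ref{thm:mw}). This is a short reduction to the algorithm of~\cite{OpenAI26}, whose correctness we take as a hypothesis. On dense graphs it gives linear expected time up to $\mw=n^{1-\varepsilon}$, whereas the bound of~\cite{KN18} is linear only up to about $\mw=\sqrt n$.

\subparagraph{Related work.}
For ordinary matchings and treewidth $k$, Fomin et al.~\cite{FLPSW18} and Iwata et al.~\cite{IOO18} gave algorithms that are polynomial in $k$ and near-linear in $n$. The latter perform a few augmentations at each node of a decomposition, and we round in the same way. Their approach does not suffice for large degree bounds, since a single separator vertex may then require very many augmentations. Indeed, the bipartite case already contains \prob{Maximum Flow} (cf.~\cite{DP18}). For flows, interior point methods give polynomial dependence on $k$~\cite{DLY21}, and Hagerup et al.~\cite{HKNR98} obtained linear time for fixed $k$. Hegerfeld and Kratsch~\cite{HK19} showed that phase-based matching algorithms adapt to several parameters, but may need $\Omega(\sqrt n)$ phases on cographs.

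We use several further ideas from earlier work. Ducoffe~\cite{Duc22} computed the size of a maximum matching by dynamic programming over the Tutte--Berge formula, and he reduced the bipartite case to problems on graphs of small treewidth; Sections~\ref{sec:linear} and~\ref{sec:cw} build on these two ideas. Signed vertices come from skew-symmetric flows~\cite{GK04}. Our polyhedra $Q_t$ and Lemma~\ref{lem:round} are modeled on the theory of jump systems~\cite{BC95,Lov97}. Ignoring a few blossoms at an additive cost also appears in~\cite{LLZ26}. The packing algorithm follows Garg and K\"onemann~\cite{GK07}, with lazy updates in the spirit of~\cite{CQ17}. Switching networks were used to sparsify matching instances in~\cite{DK92,OpenAI26}.

\subparagraph{Organization.}
Section~\ref{sec:prelim} collects definitions and known facts. Section~\ref{sec:tw} contains the two algorithms for \prob{Maximum $b$-Matching} on tree decompositions. We apply them to clique-width in Section~\ref{sec:cw} and turn to modular-width in Section~\ref{sec:mw}. Section~\ref{sec:conclusion} lists open problems.

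\section{Preliminaries}\label{sec:prelim}

Graphs are simple and undirected. We write $\mu(G)$ for the size of a maximum matching and $\one_v$ for the unit vector of a vertex $v$. Vectors that are defined on a subset of the vertices or edges are extended by zeros. We work on a word RAM with words of $\Theta(\log n)$ bits.

\subparagraph{$b$-Matchings.}
For $G=(V,E)$ and $x\in\mathbb Z^E$ let $\deg x=\sum_{\{u,v\}\in E}x(\{u,v\})(\one_u+\one_v)$. Given $b\in\N^V$, a \emph{$b$-matching} is a vector $x\in\N^E$ with $\deg x\le b$. Its \emph{size} is $|x|=\sum_ex(e)$ and its \emph{deficiency} is $b(V)-2|x|$. The smallest deficiency of a $b$-matching is denoted by $\defi(G,b)$. The notation $\Ot$ hides factors that are polynomial in $\log n$ and $\log b(V)$.

A partition $(U,W,Z)$ of $V$, possibly with empty parts, is \emph{admissible} if all neighbors of vertices in $W$ lie in $U$. Let $\odd_b(Z)$ be the number of components of $G[Z]$ whose $b$-values have an odd sum. We use the Tutte--Berge formula in the following form.

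\begin{theorem}[cf.~{\cite[Theorem 31.1]{Sch03}}]\label{thm:tb}
The value $\defi(G,b)$ is the maximum of $b(W)-b(U)+\odd_b(Z)$ over all admissible partitions $(U,W,Z)$.
\end{theorem}

In time $\Oh(n+m)$ one can increase the size of a given $b$-matching by one or find that it is maximum~\cite{Gab83,GK04}. We call this an \emph{augmentation}.

\begin{lemma}\label{lem:repair}
Given $x\in\N^E$ with $\|\deg x-b\|_1\le j$, a maximum $b$-matching can be computed in time $\Oh((j+1)(n+m))$.
\end{lemma}

\begin{proof}
While some vertex exceeds its bound, decrease $x$ by one on an incident edge. This happens at most $j$ times and never increases $\|\deg x-b\|_1$. The resulting $b$-matching has deficiency at most $j$, so at most $j/2$ augmentations remain.
\end{proof}

\subparagraph{Alternating Trails.}
The vectors $\one_v$ and $-\one_v$ are called \emph{signed vertices}. An edge $\{u,v\}$ gives two \emph{raising arcs} $(-\one_u,\one_v)$ and $(-\one_v,\one_u)$, and two \emph{lowering arcs} $(\one_u,-\one_v)$ and $(\one_v,-\one_u)$. For each of them, head minus tail is the effect on the degrees of raising, resp.\ lowering, the edge by one.

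Let $\xi\in\mathbb Z^E$. Take $|\xi(e)|$ copies of each edge $e$, with the sign of $\xi(e)$, and at every vertex pair up as many positive with negative copies as possible. This splits the copies into open and closed \emph{trails} along which the signs alternate. Exactly $|(\deg\xi)(v)|$ trail ends lie at $v$, and they all have the sign of $(\deg\xi)(v)$. Once oriented, a trail is a directed walk of raising and lowering arcs, and a subwalk from $\alpha$ to $\alpha'$ contributes $\alpha'-\alpha$ to $\deg\xi$. If $x\ge0$ and $x+\xi\ge0$, then $x+\xi'\ge0$ for every $\xi'$ that consists of a subset of the copies.

\subparagraph{Decompositions.}
A \emph{branch decomposition} of a graph $H$ is a rooted binary tree whose leaves are the edges of $H$. For a node $t$, let $H_t=(V_t,E_t)$ be the subgraph formed by the edges below $t$. The \emph{boundary} $\partial_t$ consists of the vertices of $V_t$ that are incident with an edge outside of $E_t$, and the other vertices of $V_t$ are \emph{interior}. The \emph{width} is the largest size of a boundary.

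We assume that tree decompositions have $\Oh(n)$ bags. A tree decomposition of width $k$ can be turned into a binary one of width $\Oh(k)$ and depth $\Oh(\log n)$~\cite{BH98}. Attach each edge to one bag that contains it, using a balanced binary tree per bag. This gives, in time $\Oh(k^2n)$, a branch decomposition of width $\Oh(k)$ and depth $\Oh(\log n)$, because every boundary lies in a bag. Recall also that graphs of treewidth $k$ have at most $kn$ edges.

A \emph{$k$-expression} builds a graph with vertex labels from $\{1,\dots,k\}$ by four operations: creating a vertex, taking a disjoint union, changing all labels $i$ to $j$, and \emph{joining} all vertices with label $i$ to all vertices with label $j\ne i$. The \emph{clique-width} is the least $k$ for which the graph has a $k$-expression. As usual, expressions are assumed to have $\Oh(k^2n)$ operations.

A \emph{module} is a vertex set whose members have the same neighbors outside of it. The \emph{modular decomposition} is a tree of modules with root $V$ and the single vertices as leaves. The children of an inner node partition it, and contracting them gives its \emph{quotient graph}. This graph is edgeless (\emph{parallel} node), complete (\emph{series} node), or connected and without nontrivial modules (\emph{prime} node). The \emph{modular-width} $\mw\ge2$ is the least bound on the number of children of a prime node. The tree and its quotient graphs can be computed in linear time~\cite{TCHP08}.

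\section{Maximum $b$-Matching on Tree Decompositions}\label{sec:tw}

In this section we are given a graph $G=(V,E)$, degree bounds $b\in\N^V$, and a tree decomposition of $G$ of width $k\geq 1$. We may assume that $G$ has no isolated vertices and that $b(V)\ge2$.

\subsection{Polynomial Dependence on the Width}\label{sec:poly}

\begin{theorem}\label{thm:tw}
Given a tree decomposition of width $k$, \prob{Maximum $b$-Matching} can be solved deterministically in time $\Ot(k^9n)$.
\end{theorem}

\subparagraph{Algorithm.}
Let $H$ be obtained from $G$ by adding a vertex $z$ that is adjacent to all of $V$. We extend each $b$-matching $x$ of $G$ to $H$ by setting $x(\{v,z\})$ to the unused part of $b(v)$. Then every $v\in V$ has degree exactly $b(v)$, and the degree of $z$ is the deficiency. Fix a branch decomposition of $H$ with at most $L=\Oh(\log n)$ nodes on each root-leaf path. We count $z$ as a boundary vertex whenever $z\in V_t$, and let $w=\Oh(k)$ bound the size of all boundaries. The root has boundary $\{z\}$, and both endpoints of a leaf are boundary vertices.

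The algorithm starts from the empty $b$-matching and works in rounds. We describe one round. Let $x$ be the current $b$-matching, extended to $H$, and let $\Delta$ be the amount by which its size in $G$ falls short of the maximum. Let $d_t$ be the degree vector of the restriction of $x$ to $E_t$. First, we describe how the degrees on a boundary can change.

\begin{definition}
For a node $t$, let $R_t$ be the set of all $y\in\mathbb Z^{\partial_t}$ such that $d_t+y=\deg x'$ for some $x'\in\N^{E_t}$. For a \emph{sign vector} $s\in\{-1,0,1\}^{\partial_t}$ let $g_t(s)=\sup_{y\in R_t}\ip sy$, and let
\[
Q_t=\{q\in\mathbb R^{\partial_t}\mid \ip sq\le g_t(s)\text{ for all sign vectors }s\}.
\]
\end{definition}

We have $0\in R_t$, so $g_t(s)\in\N\cup\{\infty\}$ and $Q_t$ is a convex set containing $0$. The algorithm never computes $g_t$ or $Q_t$. The next two lemmas show that passing to fractional changes causes an error of only $\Oh(w)$ at a single node.

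\begin{lemma}\label{lem:round}
Let $q\in Q_t$ and $\beta=d_t+\lfloor q\rfloor$. Then $\beta\ge0$ and $\defi(H_t,\beta)\le2w$. In particular, every maximum $\beta$-matching $x'$ of $H_t$ satisfies $\|\deg x'-d_t-q\|_1\le3w$.
\end{lemma}

\begin{proof}
For $v\in\partial_t$ we have $-q(v)\le g_t(-\one_v)\le d_t(v)$, so $\beta\ge0$. Let $(U,W,Z)$ attain $D=\defi(H_t,\beta)$ in Theorem~\ref{thm:tb}. Let $s$ be $1$ on $W\cap\partial_t$, be $-1$ on $U\cap\partial_t$, and be $0$ elsewhere. For $y\in R_t$ and $\beta'=d_t+y$ we have $\defi(H_t,\beta')=0$. Since $\beta$ and $\beta'$ differ only on $\partial_t$, at most $w$ components of $H_t[Z]$ change their parity. Hence,
\[
0\ge\beta'(W)-\beta'(U)+\odd_{\beta'}(Z)\ge D+\ip s{y-\lfloor q\rfloor}-w\ge D+\ip sy-\ip sq-2w .
\]
Taking the supremum over $y$ gives $g_t(s)\le\ip sq+2w-D$. As $\ip sq\le g_t(s)$, it follows that $D\le2w$. The last claim holds because $\|q-\lfloor q\rfloor\|_1\le w$.
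\end{proof}

\begin{lemma}\label{lem:glue}
Let $t$ have children $t_1$ and $t_2$. Let $q_1\in Q_{t_1}$ and $q_2\in Q_{t_2}$ be such that $q=q_1+q_2$ vanishes outside of $\partial_t$. Then $\ip sq\le g_t(s)+6w$ for every sign vector $s$ on $\partial_t$.
\end{lemma}

\begin{proof}
Take $x_1\in\N^{E_{t_1}}$ and $x_2\in\N^{E_{t_2}}$ from Lemma~\ref{lem:round}, and let $\xi=x_1+x_2-x|_{E_t}$. Then $\|\deg\xi-q\|_1\le6w$. Let $a$ be the contribution of the interior vertices of $t$ to this norm. As $q$ is zero there, at most $a$ trails of $\xi$ have an interior end. Discard them and call the rest $\xi'$. Then $\deg\xi'\in R_t$. Each discarded trail has at most one end in $\partial_t$, so $\|\deg\xi'-q\|_1\le(6w-a)+a=6w$. Thus, $\ip sq\le\ip s{\deg\xi'}+6w\le g_t(s)+6w$.
\end{proof}

We now define the packing problem. Let $K$ and $B$ be the smallest powers of two with $K\ge6wL$ and $B\ge2b(V)$.

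\begin{definition}
A \emph{link} $r$ at a node $t$ is an ordered pair $(\alpha,\alpha')$ of distinct signed vertices of $\partial_t$. It has the vector $\vc(r)=\alpha'-\alpha$ and a capacity $\cp(r)$. Links at different nodes are considered different, and only the following pairs are links.
\begin{itemize}
\item At a leaf $e$, the two raising arcs of $e$ are links of capacity $B$. If $x(e)>0$, then the two lowering arcs are links too, and their capacity is $x(e)$ rounded up to a power of two.
\item At an inner node $t$, a pair is a link if $\alpha'-\alpha\in R_t$. If also $K(\alpha'-\alpha)\in R_t$, then the link is \emph{wide} and has capacity $B$. Otherwise, it is \emph{narrow} and has capacity $K$.
\end{itemize}
\end{definition}

There are at most $4w^2$ links at each node. The pair $\rho=(\one_z,-\one_z)$ is a link at the root if and only if $\Delta\ge1$. If it is not a link, then the algorithm stops, so assume $\Delta\ge1$ from now on.

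\begin{definition}
A \emph{route} of a link $(\alpha,\alpha')$ at an inner node $t$ is a directed path from $\alpha$ to $\alpha'$ whose arcs are links at the children of $t$. A \emph{derivation} of a link consists of the link itself and, if its node is not a leaf, of a route together with a derivation of each link on this route. We write $P(r)$ for the number of occurrences of the link $r$ in a derivation $P$.

A \emph{packing} gives nonnegative weights to finitely many derivations of $\rho$. The \emph{load} $F(r)$ is the weighted sum of the numbers $P(r)$, and the \emph{value} is $F(\rho)$. The packing is \emph{feasible} if $F(r)\le\cp(r)$ for all links $r$.
\end{definition}

The vectors of the links on a route of $r$ sum to $\vc(r)$. A derivation, however, need not describe a valid change of $x$. For instance, it may lower an edge $e$ twice although $x(e)=1$. We first show that packings form a relaxation.

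\begin{lemma}\label{lem:relax}
There is a feasible packing of value $\Delta$. Consequently, for all nonnegative lengths $\len(r)$ there is a derivation $P$ of $\rho$ with $\sum_rP(r)\len(r)\le\frac1\Delta\sum_r\cp(r)\len(r)$.
\end{lemma}

\begin{proof}
Let $x^*$ be a maximum $b$-matching, extended to $H$, and let $\xi=x^*-x$. Since $\deg\xi=-2\Delta\one_z$, there are exactly $\Delta$ open trails, and each is a walk from $\one_z$ to $-\one_z$. A \emph{$t$-segment} is a maximal nonempty subwalk of one of these walks that uses only edges of $E_t$. Its ends are signed vertices of $\partial_t$.

Suppose that $j\ge1$ of the $t$-segments lead from $\alpha$ to $\alpha'\ne\alpha$. We claim that $(\alpha,\alpha')$ is a link at $t$ with capacity at least $j$. In any case, $j\le\|\xi\|_1\le2b(V)\le B$. At a leaf $e$ all copies have the same sign, so segments are single arcs, and at most $x(e)$ of them are lowering. At an inner node, applying any $j'\le j$ of these segments to $x$ shows that $j'(\alpha'-\alpha)\in R_t$. So the pair is a link, and $j<K$ if it is narrow. This proves the claim.

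For an inner node $t$, a $t$-segment from $\alpha$ to $\alpha'\ne\alpha$ is a concatenation of segments of the children. Their pairs of ends form a walk from $\alpha$ to $\alpha'$, and this walk contains a path, i.e., a route. Recursively, each of the $\Delta$ walks yields a derivation of $\rho$, where different occurrences of a link come from different segments. Giving weight one to these derivations is therefore feasible. The second statement follows by averaging.
\end{proof}

The following lemma is the core of the analysis. It shows that the errors from Lemma~\ref{lem:glue} do not accumulate. Let $C=22w^2KL=\Oh(w^3L^2)$.

\begin{lemma}\label{lem:key}
For every feasible packing and every node $t$, the vector $q_t=\frac1C\sum_{r\text{ at }t}F(r)\vc(r)$ lies in $Q_t$.
\end{lemma}

\begin{proof}
Let $h\le L$ be the largest number of nodes on a path from $t$ down to a leaf, and let $C_h=8w^2Kh(1+1/L)^h\le C$. We prove by induction on $h$ that every sign vector $s$ satisfies
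\begin{equation}\label{eq:key}
\sum_{r\text{ at }t}F(r)\max\{0,\ip s{\vc(r)}\}\le C_h\,g_t(s).
\end{equation}
Note that \eqref{eq:key} implies $\frac1{C'}\sum_{r\text{ at }t}F'(r)\vc(r)\in Q_t$ whenever $0\le F'\le F$ and $C'\ge C_h$. In particular, it implies the lemma.

For a leaf $t$ with edge $e=\{u,v\}$ we have $R_t=\{j(\one_u+\one_v)\mid j\in\mathbb Z,\ j\ge-x(e)\}$. Let $c=\ip s{\one_u+\one_v}$. If $c>0$, then $g_t(s)=\infty$. Otherwise, $g_t(s)=|c|x(e)$, and only the lowering arcs contribute to \eqref{eq:key}. Their total load is at most $4x(e)$, and $C_1\ge4$.

Now let $t$ be an inner node with children $t_1$ and $t_2$. Call a link $r$ at $t$ \emph{positive} if $\ip s{\vc(r)}>0$; this inner product is then $1$ or $2$. If there is a positive narrow link, then $g_t(s)\ge1$. Each such link contributes at most $2K$, so together they contribute at most $8w^2Kg_t(s)$.

If there is a positive wide link $r$, then $K\vc(r)\in R_t$ gives $g_t(s)\ge K$. Let $p$ be the sum of $F(r)\vc(r)$ over all positive wide links. In the packing, the routes of the occurrences of these links put loads $F'\le F$ on the links at $t_1$ and $t_2$. Let $p_i=\sum_{r\text{ at }t_i}F'(r)\vc(r)$, so that $p=p_1+p_2$. By induction, $p_i/C_{h-1}\in Q_{t_i}$. Since $p$ vanishes outside of $\partial_t$, Lemma~\ref{lem:glue} yields
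\[
\ip sp\le C_{h-1}\bigl(g_t(s)+6w\bigr)\le C_{h-1}\Bigl(1+\frac{6w}K\Bigr)g_t(s)\le C_{h-1}\Bigl(1+\frac1L\Bigr)g_t(s).
\]
Adding both contributions proves \eqref{eq:key}, because $C_{h-1}(1+1/L)+8w^2K\le C_h$.
\end{proof}

It follows that a packing can be turned into an actual improvement of $x$.

\begin{lemma}\label{lem:realize}
Given the loads of a feasible packing of value $\val$, one can compute a $b$-matching of $G$ that is larger than the current one by at least $\val/C-w$, using $\Oh(w^2L|E(H)|)$ operations.
\end{lemma}

\begin{proof}
Take $q_t\in Q_t$ from Lemma~\ref{lem:key} and let $\beta_t=d_t+\lfloor q_t\rfloor$. Going bottom-up, we compute a maximum $\beta_t$-matching $x_t$ of $H_t$ for every node $t$. This is trivial at leaves. If $t$ has children $t_1$ and $t_2$, then $d_t=d_{t_1}+d_{t_2}$. Moreover, $q_t=q_{t_1}+q_{t_2}$, since each occurrence of a link at a child lies on the route of exactly one occurrence of a link at $t$. By Lemma~\ref{lem:round},
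\[
\|\deg(x_{t_1}+x_{t_2})-\beta_t\|_1\le3w+3w+w,
\]
so Lemma~\ref{lem:repair} provides $x_t$ in time $\Oh(w|E_t|)$. The sets $E_t$ of nodes of equal depth are disjoint, which gives the time bound.

At the root we have $q_t=-(2\val/C)\one_z$, and $x_t$ has deficiency at most $2w$ with respect to $\beta_t$. Delete the edges at $z$. What remains is a $b$-matching of $G$ with deficiency at most $2w+\beta_t(z)\le2w+d_t(z)-2\val/C$. Since $d_t(z)$ is the current deficiency, the lemma follows.
\end{proof}

It remains to find a good packing. Derivations can be too large to traverse one by one, so we pass flow down the tree lazily.

\begin{lemma}\label{lem:pack}
Given all links and their capacities, the loads of a feasible packing of value at least $\Delta/24$ can be computed in time $\Ot(w^5|E(H)|)$.
\end{lemma}

\begin{proof}
We ignore links that have no derivation. Let $N\le8w^2|E(H)|$ be the number of links, let $\lambda=\lceil\log_2N\rceil$, and let $\Lambda=2L\lambda$. For each link $r$ we store the amounts $\done(r)$ and $\wait(r)$ of flow that has passed $r$ and that is waiting at $r$. Both are initially zero. The length of $r$ is
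\[
\len(r)=\frac{2^{\lfloor\done(r)/(L\cp(r))\rfloor}}{\cp(r)},
\]
and the length of a derivation $P$ is $\sum_rP(r)\len(r)$. For each link $r$ we also store the minimum length of a derivation of $r$, and a route such that following the stored routes gives a shortest derivation $P_r$. Finally, we store $\sigma(r)=\sum_{r'}P_r(r')/\cp(r')$. These \emph{data} of a node are obtained from those of its children with $\Oh(w^3)$ operations, by computing all shortest paths among at most $4w$ signed vertices.

The \emph{backlog} of a node $t$ is $\sum_{r\text{ at }t}\wait(r)\sigma(r)$. To \emph{flush} $t$ we do the following.
\begin{enumerate}
\item For each link $r$ at $t$, add $\wait(r)$ to $\done(r)$ and to $\wait(r')$ for all $r'$ on the stored route of $r$. Then set $\wait(r)=0$.
\item Flush each child of $t$ whose backlog is at least one.
\item Recompute the data of $t$.
\end{enumerate}
A \emph{step} adds to $\wait(\rho)$ the power of two $\delta$ with $1\le\delta\sigma(\rho)<2$ and flushes the root. We stop after the first step in which some link reaches $\done(r)\ge\Lambda\cp(r)$.

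The data of a node change only when no flow waits at this node or at any of its ancestors. Hence, flow always follows the derivation $P_\rho$ that was stored when it was inserted. Consider the packing in which each step adds weight $\delta$ to this derivation, and let $F$ be its loads and $\val$ its value. At the end we obtain $F$ by passing down all waiting flow without recomputing any data. Between steps all backlogs are below one, so the flow waiting at one node accounts for less than $\cp(r)$ of $F(r)$. Thus,
\begin{equation}\label{eq:lag}
\done(r)\le F(r)\le\done(r)+L\cp(r).
\end{equation}
A step adds less than $2\cp(r)$ to $F(r)$. So we always have $F(r)\le(\Lambda+L+2)\cp(r)\le2\Lambda\cp(r)$, and dividing the packing by $2\Lambda$ makes it feasible.

To bound the value, let $\varphi(r)=2^{F(r)/(L\cp(r))}$ and $\Phi=\sum_r\varphi(r)$. By \eqref{eq:lag}, between steps we have $\cp(r)\len(r)\le\varphi(r)\le4\cp(r)\len(r)$. A step raises the exponent of $\varphi(r)$ by $\delta P_\rho(r)/(L\cp(r))\le2/L\le1$. Using $2^a\le1+a$ for $a\in[0,1]$ and then Lemma~\ref{lem:relax}, the step increases $\Phi$ by at most
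\[
\frac{4\delta}L\sum_rP_\rho(r)\len(r)\le\frac{4\delta}{L\Delta}\sum_r\cp(r)\len(r)\le\frac{4\delta}{L\Delta}\Phi .
\]
Initially $\Phi=N$, and in the end $\Phi\ge2^{\Lambda/L}=2^{2\lambda}$. Therefore,
\[
2^{2\lambda}\le N\exp\bigl(4\val/(L\Delta)\bigr)\le2^{\lambda+6\val/(L\Delta)},
\]
which gives $\val\ge\Lambda\Delta/12$. After the division by $2\Lambda$ the value is at least $\Delta/24$.

A node is flushed only when its backlog is at least one. The flow that it then passes on contributes at least one to $\sum_rF(r)/\cp(r)\le2\Lambda N$, through links at this node and below. Different flushes of nodes of equal depth account for disjoint parts of this sum. So there are at most $2\Lambda NL$ flushes, each with $\Oh(w^3)$ operations of its own. All capacities are powers of two, a derivation has at most $(4w)^L$ occurrences of links, and $\cp(r)\len(r)\le N^{\Oh(1)}$. Thus, all numbers are dyadic rationals with $\Oh(L\log w+\log(NB))$ bits, and the time bound follows.
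\end{proof}

A round determines the links, applies Lemmas~\ref{lem:pack} and~\ref{lem:realize}, and keeps the larger of the old and the new $b$-matching. After $\lceil48C\ln b(V)\rceil$ rounds we augment until the $b$-matching is maximum.

\subparagraph{Running Time.}
For $j\in\{1,K\}$ we have $j(\alpha'-\alpha)\in R_t$ if and only if $\beta=d_t+j(\alpha'-\alpha)$ is nonnegative and $\defi(H_t,\beta)=0$. Starting from $x|_{E_t}$, Lemma~\ref{lem:repair} decides this in time $\Oh(K|E_t|)$. Determining all links therefore takes time $\Oh(w^2KL|E(H)|)$, and a round takes time $\Ot(w^5|E(H)|)$.

As long as $\Delta\ge48Cw$, a round gains at least $\Delta/(24C)-w\ge\Delta/(48C)$. Initially $\Delta\le b(V)/2$, so fewer than $48Cw$ augmentations remain after the last round. With $C=\Ot(w^3)$, $w=\Oh(k)$, and $|E(H)|=\Oh(kn)$, the total time is $\Ot(w^8|E(H)|)=\Ot(k^9n)$. This completes the proof of Theorem~\ref{thm:tw}.

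\subsection{Linear Time for Fixed Width}\label{sec:linear}

The logarithmic factors can be removed if we allow an arbitrary dependence on $k$.

\begin{theorem}\label{thm:linear}
There is a computable function $f$ such that, given a tree decomposition of width $k$, \prob{Maximum $b$-Matching} can be solved with $\Oh(f(k)n)$ arithmetic operations. If $b(V)$ is polynomial in $n$, then this is also a bound on the running time.
\end{theorem}

\subparagraph{Algorithm.}
Take a branch decomposition of $G$ of width $w=\Oh(k)$. For $\beta\in\N^{\partial_t}$ let $\defi_t(\beta)$ be the smallest deficiency in $G_t$ when the boundary has the bounds $\beta$ and the interior has the bounds $b$. We first compute a description of each function $\defi_t$.

Let $(U,W,Z)$ be an admissible partition of $G_t$. Its \emph{signature} records the restriction of the partition to $\partial_t$, which vertices of $Z\cap\partial_t$ lie in a common component of $G_t[Z]$, and, for each component that meets $\partial_t$, the parity of the sum of $b$ over its interior vertices. Its \emph{score} is $b(W\setminus\partial_t)-b(U\setminus\partial_t)$ plus the number of odd components of $G_t[Z]$ that avoid $\partial_t$. For every signature we store the maximum score.

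These tables can be computed bottom-up. Indeed, the admissible partitions of $G_t$ correspond to the pairs of admissible partitions for the two children that agree on the shared vertices, and these vertices lie in both boundaries. The two signatures determine the new signature, and they determine the amount by which the new score differs from the sum of the old ones. By Theorem~\ref{thm:tb}, once the parities of the entries of $\beta$ are fixed, $\defi_t(\beta)$ is a maximum of known affine functions, one per signature, with linear coefficients in $\{-1,0,1\}$.

Now we go top-down and fix degree bounds for every node, beginning with $b$ at the root. Suppose that the bounds $\beta$ for $t$ are fixed. A vertex that occurs in only one child keeps its bound. The bound of each shared vertex is split into two nonnegative integers such that the resulting vectors $\beta_1$ and $\beta_2$ minimize $\defi_{t_1}(\beta_1)+\defi_{t_2}(\beta_2)$. This minimum equals $\defi_t(\beta)$: solutions for the children can always be combined, and any solution for $t$ determines a suitable split. Finally, each leaf edge receives the smaller of its two bounds. By induction, this yields a maximum $b$-matching.

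\subparagraph{Running Time.}
The number of signatures, and hence the work per table, is bounded in terms of $w$. To find a best split, try all parities of $\beta_1$ on the at most $w$ shared vertices and write each of these entries as $2y$ or $2y+1$. With one more variable for each of the two maxima, we get an integer program in at most $w+2$ variables. Its matrix has entries in $\{0,\pm1,\pm2\}$, and its number of rows is bounded in terms of $w$. We solve the linear relaxation by enumerating its vertices.

Cook et al.~\cite{CGST86} showed that if an integer program with $p$ variables and subdeterminants of absolute value at most $D$ has an optimal solution, then it has one within $\ell_\infty$-distance $pD$ of any optimal solution of its relaxation. So we only need to test a number of points that is bounded in terms of $w$. There are $\Oh(kn)$ nodes, and Theorem~\ref{thm:linear} follows.

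\section{Maximum Matching on Clique-Width Expressions}\label{sec:cw}

We now transfer both algorithms to clique-width. \prob{Maximum Matching} is the case $b\equiv1$ of the following theorem. A $b$-matching is returned as the list of its nonzero entries.

\begin{theorem}\label{thm:cw}
Given a $k$-expression for $G=(V,E)$ and bounds $b\in\N^V$, a maximum $b$-matching can be computed deterministically in time $\Ot(k^9n)$. If $b(V)$ is polynomial in $n$, then it can also be computed in time $\Oh(f(k)n)$ for a computable function $f$.
\end{theorem}

\subparagraph{Algorithm.}
A \emph{class} is a nonempty set that consists of all vertices with one label in some subexpression. Every class with more than one vertex is formed exactly once, by a union or a relabeling, as the disjoint union of two classes, which we call its \emph{children}. So the classes form a forest with at most $2n-1$ nodes. Each join operation makes two disjoint classes completely adjacent, and every edge of $G$ arises in this way.

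\begin{definition}
The graph $\widehat G$ with bounds $\hat b$ is defined as follows.
\begin{itemize}
\item For each class $A$ there is a vertex $A^+$ with bound $b(A)$.
\item For each class $A$ with children $A_1$ and $A_2$ there is a vertex $A^-$ with bound $b(A)$ that is adjacent to $A^+$, $A_1^+$, and $A_2^+$.
\item For each pair of joined classes $A$ and $D$ there is a \emph{join edge} $\{A^+,D^+\}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:cw}
From a maximum $\hat b$-matching of $\widehat G$ one can compute a maximum $b$-matching of $G$ with a number of operations that is linear in the size of $\widehat G$.
\end{lemma}

\begin{proof}
Let $S$ be the sum of the bounds of all vertices $A^-$. Every edge other than a join edge has exactly one endpoint of this kind. So a $\hat b$-matching that saturates all vertices $A^-$ has size $S+J$, where $J$ is its total on the join edges.

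Let $y$ be a $b$-matching of $G$. Assign each edge of $G$ to one pair of joined classes that creates it, and assign its two ends to the respective classes. Give each join edge the total $y$-value assigned to it. Let $u(A)$ count, with multiplicity $y$, the edge ends in $A$ that are assigned to a proper superset of $A$. For each class $A$ with children $A_1$ and $A_2$, put $u(A_i)$ on $\{A_i^+,A^-\}$ and $b(A)-u(A_1)-u(A_2)$ on $\{A^-,A^+\}$. This saturates $A^-$. It also saturates $A^+$, because $u(A_1)+u(A_2)$ equals $u(A)$ plus the number of ends assigned to $A$. For $A=\{v\}$, the degree of $A^+$ is $(\deg y)(v)\le b(v)$. We obtain a $\hat b$-matching of size $S+|y|$.

Conversely, let $x$ be a maximum $\hat b$-matching. Process the classes bottom-up. If $A^-$ has slack $j$, then raise $\{A^-,A^+\}$ by $j$, and lower the other edges at $A^+$ by at most $j$ in total to restore the bound of $A^+$. This does not decrease the size and does not affect vertices $D^-$ that were already processed. Afterwards, $x$ saturates all vertices $A^-$. It has size $S+J$, where $J$ is at least the maximum size of a $b$-matching of $G$ by the previous paragraph.

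Let $J(A)$ be the total of $x$ on the join edges at $A^+$, and let $U(A)$ be its value on the edge from $A^+$ to the parent class, or zero if there is none. If $A$ has children $A_1$ and $A_2$, then
\[
J(A)+U(A)\le b(A)-x(\{A^-,A^+\})=U(A_1)+U(A_2).
\]
For a singleton class we have $J(A)+U(A)\le b(A)$. By induction, $U(A)+\sum_{D\subseteq A}J(D)\le b(A)$ for every class $A$, where $D$ ranges over classes. Thus, going bottom-up, each class can draw the amounts for its join edges from the still unused bounds of its vertices. Pairing the units drawn on the two sides of each join edge gives a $b$-matching of $G$ of size $J$.

To implement this, each class keeps a list of vertices with their remaining bounds, and lists are concatenated when classes merge. Each draw removes some entries and splits at most one, so the total work is linear.
\end{proof}

\subparagraph{Running Time.}
The graph $\widehat G$ has at most $3n$ vertices, and their bounds sum to at most $3n\,b(V)$. The expression tree gives a tree decomposition of $\widehat G$: the bag of a node contains $A^+$ for all classes $A$ of this node and of its children, and $A^-$ for all classes formed at this node. Bags have at most $4k$ vertices. Operations that neither create a vertex, nor take a union, nor merge two classes have a bag contained in that of their child, so $\Oh(n)$ bags suffice. All of this takes time $\Oh(k^3n)$. Theorem~\ref{thm:cw} now follows from Lemma~\ref{lem:cw} together with Theorems~\ref{thm:tw} and~\ref{thm:linear}.

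\section{Maximum Matching on Modular Decompositions}\label{sec:mw}

We return to the setting of Kratsch and Nelles, where $G$ is given by its adjacency lists, and improve their bound in two ways.

\begin{theorem}\label{thm:cwmw}
Given a graph of modular-width $\mw$ and a $k$-expression for it, \prob{Maximum Matching} can be solved deterministically in time $\Oh(k^9\log^{\Oh(1)}\mw\cdot n+m)$.
\end{theorem}

\begin{theorem}\label{thm:mw}
Suppose that a maximum matching of any graph can be found in time $(n+m)^{1+o(1)}$ with probability at least $2/3$, as stated in~\cite{OpenAI26}. Then, for every $\varepsilon>0$, \prob{Maximum Matching} can be solved without error in expected time $\Oh(n+m+\mw^\varepsilon\min\{m,\mw\cdot n\})$.
\end{theorem}

\subparagraph{Algorithm.}
Both theorems use the framework of~\cite{KN18}. Replace each series node of the modular decomposition by a binary tree of series nodes. Then compute a maximum matching of $G[M]$ for every node $M$, bottom-up. At a parallel node we concatenate the lists of matching edges and of unmatched vertices of the children.

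Any other node $M$ has a connected quotient graph $G_M$ and children $M_1,\dots,M_\ell$ with $2\le\ell\le\mw$. Let $n_i=|M_i|$ and $\mu_i=\mu(G[M_i])$. Let $e_M$ be the number of edges of $G_M$, and let $m_M=\sum_{\{i,j\}\in E(G_M)}n_in_j$ be the number of edges of $G$ that they represent. Connectivity gives $|M|\le2m_M$. Over all such nodes, the values $m_M$ sum to $m$ and the values $\ell$ sum to at most $2n$.

\begin{lemma}[{\cite[Lemma 2]{KN18}}]\label{lem:kn}
Let $G^*$ have, for each $i$, three vertices $v_i^1,v_i^2,v_i^3$ with bounds $\mu_i$, $\mu_i$, and $n_i-2\mu_i$, and the edge $\{v_i^1,v_i^2\}$. For each edge $\{i,j\}$ of $G_M$ let it have all nine edges $\{v_i^c,v_j^d\}$. Denote the bounds by $b^*$. Then a maximum $b^*$-matching of $G^*$ has size $\mu(G[M])$.
\end{lemma}

Given a maximum $b^*$-matching $x$, keep $x(\{v_i^1,v_i^2\})$ edges of the matching of each $G[M_i]$. The other vertices of $M_i$ suffice for the edges of $x$ that leave this module, and they can be assigned arbitrarily. This yields a maximum matching of $G[M]$ in time $\Oh(m_M)$. So the algorithm takes time $\Oh(n+m)$ apart from solving the instances $(G^*,b^*)$.

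For Theorem~\ref{thm:cwmw} we solve these instances with Theorem~\ref{thm:cw}, which needs expressions.

\begin{lemma}\label{lem:restrict}
From a $k$-expression for $G$ one can compute $2k$-expressions for all graphs $G^*$ in total time $\Oh(k^3\log\mw\cdot n+m)$.
\end{lemma}

\begin{proof}
Choose one vertex from each child of $M$. These vertices form a set $X$ such that $G[X]$ is isomorphic to $G_M$. One bucket sort orders all sets $X$ according to the leaf order of the expression tree. Using constant-time queries for lowest common ancestors~\cite{HT84}, we build in time $\Oh(\ell)$ the binary tree that the expression tree induces on $X$.

At each node $a$ of this tree, group the vertices of $X$ below $a$ by their label at $a$. Two of them are in the same group if and only if the smallest class that contains both exists and is formed at or below $a$. This is tested in constant time by an ancestor query in the forest of classes. The at most $k$ groups of $a$ are unions of groups of its children. Moreover, a group of one child and a group of the other are either completely adjacent or non-adjacent, and one binary search in an adjacency list of $G_M$ decides which. With separate labels for the groups of the two children, we obtain a $2k$-expression for $G_M$ in time $\Oh(k^2\ell\log\ell)$. To get $G^*$, replace the creation of each vertex by the creation of an edge and an isolated vertex, all with the final label of that vertex.
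\end{proof}

For Theorem~\ref{thm:mw} we use that the degree bounds are small compared with the number of edges that $G_M$ represents.

\begin{lemma}\label{lem:sparse}
Let $S=\sum_{\{i,j\}\in E(G_M)}\min\{n_i,n_j\}$. In time $\Oh(S\log(2S))$, solving $(G^*,b^*)$ reduces to finding a maximum matching in one graph of size $\Oh(S\log(2S))$. Moreover, $S\le\sqrt{e_Mm_M}$.
\end{lemma}

\begin{proof}
The last claim follows from $\min\{n_i,n_j\}\le\sqrt{n_in_j}$ and the Cauchy--Schwarz inequality.

Let $r_i$ be the sum of $n_j$ over the neighbors $j$ of $i$ in $G_M$. In any $b^*$-matching at most $r_i$ units leave module $i$. So $v_i^3$ has degree at most $r_i$, and a maximum $b^*$-matching has at least $\mu_i-r_i$ units on $\{v_i^1,v_i^2\}$, since otherwise both endpoints have slack. We may therefore set aside $\max\{0,\mu_i-r_i\}$ units on this edge and cap the three bounds of module $i$ at $r_i$. Call the new bounds $b'$. As $\sum_i\min\{n_i,r_i\}\le2S$, they sum to $\Oh(S)$. Take $\min\{b'(u),b'(v)\}$ copies of each edge $\{u,v\}$ of $G^*$. These are at most $11S$ copies in total.

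For each vertex $v$ of $G^*$ take a directed acyclic network with $b'(v)$ sources as inputs and with one sink as output for each edge copy at $v$. We require that, for all $j$, any $j$ inputs can be connected to any $j$ outputs by vertex-disjoint paths. Bene\v{s} networks~\cite{Ben65} achieve this with size $\Oh(p\log(2p))$ for $p$ inputs and outputs. Replace each input $a$ by a vertex $a^{\mathrm{out}}$ and each other node $a$ by an edge $\{a^{\mathrm{in}},a^{\mathrm{out}}\}$. These edges form the \emph{base matching}. Each arc $(a,c)$ becomes an edge $\{a^{\mathrm{out}},c^{\mathrm{in}}\}$, and each edge copy becomes an edge between the out-vertices of its two outputs.

The base matching leaves exactly the inputs exposed. An augmenting path for it runs forward through one network, crosses one edge copy, and runs backward through another network. Hence, $j$ vertex-disjoint augmenting paths give a $b'$-matching of size $j$. The converse holds by the property of the networks. The symmetric difference of the base matching and a maximum matching contains a largest possible set of such paths, and so it yields a maximum $b'$-matching.
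\end{proof}

\subparagraph{Running Time.}
We begin with Theorem~\ref{thm:cwmw}. If $|M|\ge\ell^4$, then we solve $(G^*,b^*)$ with Gabow's algorithm~\cite{Gab18}, which takes time $\Oh(\ell^3\log\ell)\subseteq\Oh(m_M)$. Otherwise, the bounds $b^*$ sum to $|M|<\ell^4$, and Theorem~\ref{thm:cw} takes time $k^9\ell\log^{\Oh(1)}\ell$. Summing over all nodes and adding the time from Lemma~\ref{lem:restrict} proves Theorem~\ref{thm:cwmw}.

For Theorem~\ref{thm:mw}, fix $\delta\in(0,1)$ with $4\delta/(1-\delta)\le\varepsilon$. Run the assumed algorithm on the graph from Lemma~\ref{lem:sparse}. Check in linear time that its output is a matching that cannot be augmented, and repeat until it is. This takes expected time $\Oh(S^{1+\delta})$. By the weighted inequality of arithmetic and geometric means, and since $e_M\le\mw^2$,
\[
S^{1+\delta}\le m_M^{\frac{1+\delta}2}\Bigl(e_M^{\frac{1+\delta}{1-\delta}}\Bigr)^{\frac{1-\delta}2}\le m_M+e_M^{\frac{1+\delta}{1-\delta}}\le m_M+\mw^\varepsilon e_M .
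\]
Finally, $e_M\le\min\{m_M,\mw\cdot\ell\}$, so the values $e_M$ sum to at most $\min\{m,2\,\mw\cdot n\}$. This proves Theorem~\ref{thm:mw}.

\section{Conclusion}\label{sec:conclusion}

We have shown that \prob{Maximum Matching} can be solved deterministically in time that is polynomial in the width of a given clique-width expression and near-linear in the number of vertices, and in linear time when this width is fixed. Given the almost-linear time algorithm for general graphs, the dependence on modular-width also drops from $\mw^2\log\mw$ to $\mw^{1+\varepsilon}$. Going below exponent one would solve \prob{Maximum Matching} on all graphs in time $\Oh(n^2)$, which is not known to be possible.

Several questions remain. We have not tried to optimize the exponent of $k$, and Theorem~\ref{thm:cwmw} improves on~\cite{KN18} only when $k$ is below roughly $\mw^{2/9}$. How far can this exponent be lowered? Can our two algorithms be combined into one with running time $k^{\Oh(1)}n$? Finally, is there a deterministic algorithm with running time $\Oh(\mw^{2-\varepsilon}n+m)$? By the proof of Theorem~\ref{thm:mw}, a deterministic almost-linear time algorithm for general graphs would provide one.

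\end{document}
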